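\documentclass[10pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dbar}{\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Steinness of canonical extensions via moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb and Wong proved that the canonical extension of a compact K\"ahler manifold is Stein if the manifold is finitely covered by a unitary flat bundle of flag varieties over a torus, and in particular if its holomorphic bisectional curvature is non-negative. We give a short proof by writing down a strictly plurisubharmonic exhaustion. For flag bundles, it is the squared norm of the imaginary part of a holomorphically extended moment map, and it is strictly plurisubharmonic because a certain determinant is constant. Under the curvature assumption, we use the function proposed by Lempert. The only substantial result quoted is Grauert's solution of the Levi problem.
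\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

A K\"ahler form on a complex manifold $X$ determines a class in $H^1(X,\Omega^1_X)$, and with it an affine bundle $Z_X\to X$ whose bundle of translations is $\Omega^1_X$. This space, which occurs in work of Semmes \cite{Sem92} and Donaldson \cite{Don02}, is called the \emph{canonical extension} of $X$ by Greb and Wong. Their Steinness theorem \cite[Theorem 3.4]{GW20} says that $Z_X$ is Stein whenever $X$ is finitely covered by a bundle of flag varieties over a complex torus, with isometric monodromy and a metric that is locally a product. It also says that $Z_X$ is Stein whenever $X$ is compact with non-negative holomorphic bisectional curvature. The purpose of this note is to give an elementary proof of both assertions, see Theorem~\ref{t:main}.

\subsection*{Earlier proofs}
The argument in \cite{GW20} identifies the canonical extension of a torus with $(\C^\times)^{2k}$ and, using \cite{BW18}, that of a flag variety $G/P$ with the affine variety $G/L$, where $L$ is a Levi factor of $P$. These are put together by the Matsushima--Morimoto theorem on fibre bundles over Stein manifolds \cite{MM60}. The assertion on curvature is then deduced from Mok's uniformisation theorem \cite{Mok88}. H\"oring and Peternell \cite[Theorem 1.2]{HP24} treat all manifolds with big and nef tangent bundle, hence flag varieties, by the basepoint-free theorem. M\"uller \cite{Mul25} extends their result to families over tori, again by fibring $Z_X$ over the canonical extension of the base.

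There is a direct approach under the curvature assumption. As a smooth manifold $Z_X$ is the cotangent bundle, and Lempert observed that the squared length of covectors is then strictly plurisubharmonic, see \cite[Remark 3.5]{GW20}. Takakura \cite[Theorem 1.8]{Tak26} has recently carried this out for a wider class of affine bundles. However, this function is plurisubharmonic \emph{only} under the curvature assumption, so it does not prove the first assertion, even for $X=SL_3(\C)/B$, see Remark~\ref{r:necessary}.

\subsection*{Extending the moment map}
We show that a squared length works for flag bundles too, if it is measured in a different metric. The universal cover of such a bundle has an equivariant immersion $\mu$ into a Euclidean space, given by linear coordinates on the flat factor and by the moment map on the flag variety. Writing $\xi^\sharp$ for the $(0,1)$-vector dual to a covector $\xi$, we put
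\[
F=\mu+d\mu(\xi^\sharp).
\]
This map is holomorphic, and $|\Im F|^2$ is an invariant plurisubharmonic function. It remains to see that the Jacobian matrix $J$ of $F$ has full rank everywhere. For this we consider $\det(J^tJ)$, with no complex conjugation. It is an invariant holomorphic function, hence constant, and it is non-zero on the zero section because $\mu$ is a real immersion, see Proposition~\ref{p:hom}. The torus and the flag variety are handled at once, and neither canonical extension has to be identified. We need no root theory and no theorem on Stein fibre bundles.

For a flag variety, $F$ is the twisted moment map of Rossmann \cite{Ros91}, which is known by Lie-theoretic methods to be an isomorphism onto a complex coadjoint orbit, see \cite{Has14}. The use of $|\Im F|^2$ as a plurisubharmonic function on a complexification is classical. Our contribution is the determinant argument and the resulting direct proof for flag bundles. The curvature case is Lempert's argument; we include it, as a short Taylor expansion, so that the whole theorem is proved here.

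\section{\textbf{Preliminaries}}

All manifolds are connected. In this section $(N,\omega)$ is a K\"ahler manifold of dimension $n$, not necessarily compact.

\subsection{Coordinates on the canonical extension}

Choose local holomorphic coordinates $z_1,\dots,z_n$ and a real potential $\varphi$, so that $\omega=i\partial\dbar\varphi=i\sum g_{p\bar q}\,dz_p\wedge d\bar z_q$. Let $W$ be the smooth bundle $\Omega^1_N\oplus\O_N$ with the holomorphic structure
\[
\dbar_W(\xi,f)=\Big(\dbar\xi+f\sum g_{p\bar q}\,d\bar z_q\otimes dz_p,\ \dbar f\Big).
\]
The \textbf{canonical extension} $Z_N$ is the submanifold $\{f=1\}$ of the total space of $W$. This is the definition of \cite[\S\S1.3, 2.1]{GW20}, up to rescaling $\xi$ by a non-zero constant. We thus regard the points of $Z_N$ as covectors $\xi=\sum\xi_p\,dz_p$, and call $\{\xi=0\}$ the \textbf{zero section}. The sections $(dz_p,0)$ and $(-\partial\varphi,1)$ form a holomorphic frame of $W$. Hence $z_1,\dots,z_n$ and
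\begin{equation}\label{e:coords}
w_p=\xi_p+\frac{\partial\varphi}{\partial z_p},\qquad 1\le p\le n,
\end{equation}
are holomorphic coordinates on $Z_N$, which we call \textbf{standard}.

A holomorphic local isometry $h:N\to N'$ induces a map $Z_N\to Z_{N'}$, $h^*\xi\mapsto\xi$. This map is the identity in the standard coordinates attached to $(z\circ h,\varphi\circ h)$ and $(z,\varphi)$. In particular, holomorphic isometries of $N$ act biholomorphically on $Z_N$, and $Z_{N/\Gamma}=Z_N/\Gamma$ for a group $\Gamma$ of such isometries acting freely and properly discontinuously.

\begin{lem}[Basic properties]\label{l:basic}
\begin{enumerate}[(a)]
\item Every change of standard coordinates has Jacobian determinant $1$.
\item A holomorphic function on $Z_N$ that is constant on the zero section is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Two standard systems are related by $\sum w'_p\,dz'_p=\sum w_p\,dz_p+\partial(\varphi'-\varphi)$, where the last term depends only on $z$. So the Jacobian matrix is block triangular, with diagonal blocks $\partial z'/\partial z$ and its inverse transpose. This proves (a).

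For (b), let $f(z,w)$ be holomorphic over a chart and vanish on the zero section, i.e., $f(z,\partial\varphi/\partial z)=0$. Applying $\partial/\partial\bar z_q$ gives $\sum_p g_{p\bar q}\,\partial f/\partial w_p=0$ on the zero section. As $(g_{p\bar q})$ is invertible, every $\partial f/\partial w_p$ vanishes there. By induction, so do all derivatives of $f$ with respect to $w$. Hence $f$ vanishes on each fibre.
\end{proof}

\subsection{Fibre metrics}

We will use the following theorem.

\begin{thm}[Grauert \cite{Gra58}]\label{t:Grauert}
A complex manifold that carries a smooth strictly plurisubharmonic function with compact sublevel sets is Stein.
\end{thm}

\begin{defn}
A \textbf{fibre metric} on $Z_N$ is a smooth function whose restriction to each fibre is a positive definite real quadratic form in $\xi$.
\end{defn}

If $N$ is compact, a fibre metric has compact sublevel sets. To show that $Z_N$ is Stein, it is then enough to find a strictly plurisubharmonic fibre metric.

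\section{\textbf{Canonical extensions of homogeneous K\"ahler manifolds}}

\subsection{The invariant fibre metric}

The \textbf{gradient} of a smooth real function $f$ on $N$ will mean the $(1,0)$-vector field $v=\sum v^p\,\partial/\partial z_p$ determined by
\begin{equation}\label{e:grad}
\sum_p g_{p\bar q}\,v^p=\frac{\partial f}{\partial\bar z_q},\qquad 1\le q\le n.
\end{equation}
For a covector $\xi$, let $\xi^\sharp=\sum y^q\,\partial/\partial\bar z_q$ be the $(0,1)$-vector with $\xi_p=\sum_q g_{p\bar q}\,y^q$. Then $\xi(v)=df(\xi^\sharp)$, where $df$ is extended complex linearly.

\begin{prop}\label{p:hom}
Let a group $H$ act transitively on $N$ by holomorphic isometries. Let $\mu=(\mu_1,\dots,\mu_m):N\to\R^m$ be a smooth immersion such that
\begin{enumerate}[(i)]
\item the gradient $v_a$ of each $\mu_a$ is holomorphic;
\item for each $h\in H$ there are $A_h\in O(m,\R)$ and $b_h\in\R^m$ with $\mu\circ h=A_h\mu+b_h$.
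\end{enumerate}
Then $F:=\mu+d\mu(\xi^\sharp)$ is a holomorphic immersion $Z_N\to\C^m$, and $\rho:=|\Im F|^2$ is an $H$-invariant strictly plurisubharmonic fibre metric.
\end{prop}

\begin{proof}
By \eqref{e:coords},
\[
F_a=\mu_a+\xi(v_a)=\sum_p v_a^p\,w_p+\Big(\mu_a-\sum_p v_a^p\,\frac{\partial\varphi}{\partial z_p}\Big).
\]
The bracket is killed by $\dbar$, by (i) and \eqref{e:grad}. So $F$ is holomorphic.

Since $\mu$ is real, $\Im F=d\mu(\Im\xi^\sharp)$. A $(0,1)$-vector is determined by its imaginary part and $d\mu$ is injective, so $\rho$ is a fibre metric. Holomorphic isometries commute with $\sharp$, so (ii) gives
\begin{equation}\label{e:equiv}
F\circ h=A_hF+b_h\qquad\text{for all }h\in H.
\end{equation}
As $A_h$ and $b_h$ are real and $A_h$ is orthogonal, $\rho$ is $H$-invariant.

To see that $F$ is an immersion, let $J$ be its complex $m\times 2n$ Jacobian matrix in standard coordinates, and put
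\[
\Delta:=\det(J^tJ).
\]
By Lemma~\ref{l:basic}(a), $\Delta$ is a well-defined holomorphic function on $Z_N$. It is $H$-invariant, by \eqref{e:equiv} and $A_h^tA_h=I$, because $h$ carries standard coordinates to standard coordinates. Since $H$ is transitive on the zero section, $\Delta$ is constant by Lemma~\ref{l:basic}(b).

On the zero section we have $F=\mu$. Differentiating this with respect to the $2n$ real coordinates $\Re z_p,\Im z_p$ gives $D\mu=JS$ there. Here $D\mu$ is the real Jacobian matrix of $\mu$, and $S$ is the complex $2n\times2n$ matrix of derivatives of $(z,\partial\varphi/\partial z)$. As $D\mu$ is real of rank $2n$,
\[
\Delta\cdot(\det S)^2=\det\big((D\mu)^tD\mu\big)>0.
\]
Thus the constant $\Delta$ is non-zero, and $J$ has rank $2n$ at every point of $Z_N$.

Finally, $(\Im F_a)^2=\frac12|F_a|^2-\frac12\Re(F_a^2)$, so $i\partial\dbar\rho=\frac i2\sum_a dF_a\wedge d\overline{F}_a$. This form is positive because $F$ is an immersion.
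\end{proof}

\subsection{Flag varieties}

Let $M$ be a flag variety with a K\"ahler form $\omega_M$, and let $U$ be a compact Lie group acting transitively on $M$ by holomorphic isometries. We recall the usual construction of the moment map. All it requires of $M$, beyond homogeneity, is compactness and $H^1(M,\R)=0$.

\begin{lem}[Moment map]\label{l:moment}
There is an immersion $\nu:M\to\R^{\dim U}$ satisfying conditions \textnormal{(i)} and \textnormal{(ii)} of Proposition~\ref{p:hom} for $H=U$.
\end{lem}

\begin{proof}
For $B$ in the Lie algebra $\mathfrak u$ of $U$, let $B_M$ be the induced real vector field. It preserves $\omega_M$, so the $1$-form $\omega_M(B_M,\cdot)$ is closed. Hence it equals $d\nu_B$ for a unique real function $\nu_B$ of mean value zero. By uniqueness, $\nu_B$ is linear in $B$, and $\nu_B\circ u=\nu_{\Ad(u^{-1})B}$ for $u\in U$. Let the components of $\nu$ be the functions $\nu_B$, where $B$ runs through an orthonormal basis for an $\Ad$-invariant inner product on $\mathfrak u$. Then (ii) holds. By \eqref{e:grad}, the gradient of $\nu_B$ is $iB_M^{1,0}$, which is holomorphic; this is (i). By transitivity the $B_M$ span every tangent space. So the $d\nu_B$ span every cotangent space, and $\nu$ is an immersion.
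\end{proof}

\begin{ex}
For $\P^1=S^2$ with the round metric, one may take $\mu$ to be the inclusion of the unit sphere in $\R^3$. Then $d\mu(\xi^\sharp)$ is an isotropic vector orthogonal to $\mu$, so $F$ takes values in the quadric $F_1^2+F_2^2+F_3^2=1$.
\end{ex}

\section{\textbf{Steinness of canonical extensions}}

Let $(M,\omega_M)$ and $U$ be as above, and give $\C^k$ a translation-invariant K\"ahler metric. Let $\Xi\subset\C^k$ be a lattice of rank $2k$ and $\theta:\Xi\to U$ a homomorphism. We let $\Xi$ act on the product by $\lambda\cdot(\zeta,x)=(\zeta+\lambda,\theta(\lambda)x)$, and endow
\[
Y:=(\C^k\times M)/\Xi
\]
with the K\"ahler metric induced by the product metric. Either factor may be a point. The following is \cite[Theorem 3.4]{GW20}, except that we do not need the covering to be Galois or $\omega_M$ to come from a projective embedding.

\begin{thm}\label{t:main}
Let $X$ be a compact K\"ahler manifold. Assume that
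\begin{enumerate}[(a)]
\item some finite \'etale cover of $X$, with the pulled-back metric, is holomorphically isometric to a manifold $Y$ as above, or
\item the holomorphic bisectional curvature of $X$ is non-negative.
\end{enumerate}
Then $Z_X$ carries a strictly plurisubharmonic fibre metric. In particular, $Z_X$ is Stein.
\end{thm}

\begin{proof}
The last claim follows from the first by Theorem~\ref{t:Grauert}.

\smallskip
(a) The group $H=\C^k\times U$ acts transitively on $N=\C^k\times M$ by holomorphic isometries. With $\nu$ as in Lemma~\ref{l:moment}, consider the immersion
\[
\mu(\zeta,x):=\big(\Re\zeta,\ \Im\zeta,\ \nu(x)\big).
\]
Its first $2k$ components have constant gradients, and $H$ acts on them by translations. As the metric is a product, the other components have the same gradients as on $M$. So Proposition~\ref{p:hom} gives an $H$-invariant strictly plurisubharmonic fibre metric on $Z_N$. Since $\Xi$ acts through $H$, it descends to a fibre metric $\rho_Y$ on $Z_Y=Z_N/\Xi$. If $\pi:Y\to X$ is the finite cover, set
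\[
\rho_X(x,\xi):=\sum_{\pi(y)=x}\rho_Y(y,\pi^*\xi).
\]
This is a fibre metric on $Z_X$. Locally it is a finite sum of pullbacks of $\rho_Y$ under biholomorphisms, so it is strictly plurisubharmonic.

\smallskip
(b) Following Lempert, we take $\rho:=\sum g^{p\bar q}\,\xi_p\bar\xi_q$, the squared length for the K\"ahler metric itself. Given a point of $X$, choose coordinates centred there with $g_{p\bar q}=\delta_{pq}+O(|z|^2)$. After removing the pluriharmonic terms of degree at most three from the potential, we have $\varphi=|z|^2+O(|z|^4)$. Therefore
\[
\xi_p=w_p-\bar z_p+O(|z|^3),\qquad g^{p\bar q}=\delta_{pq}-(g_{q\bar p}-\delta_{pq})+O(|z|^4).
\]
In these coordinates, the curvature assumption says that
\[
R(y,u):=-\sum\frac{\partial^2g_{p\bar q}}{\partial z_r\,\partial\bar z_s}(0)\;y_p\bar y_q\,u_r\bar u_s\ \ge\ 0\qquad\text{for all }y,u\in\C^n.
\]
At any point $(z,w)=(0,c)$ of the fibre we have, up to terms of order three in $(z,w-c)$,
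\[
\rho=|w-\bar z|^2-\sum(g_{q\bar p}-\delta_{pq})\,c_p\bar c_q .
\]
Now $|w-\bar z|^2=|z|^2+|w|^2-2\Re\sum z_pw_p$, and the last term is pluriharmonic. So the value of the Levi form of $\rho$ at $(0,c)$ on a vector $(u,\eta)\in\C^n\times\C^n$ is
\begin{equation}\label{e:Levi}
|u|^2+|\eta|^2+R(\bar c,u),
\end{equation}
which is positive for $(u,\eta)\neq0$.
\end{proof}

\begin{rmk}\label{r:necessary}
If $R(\bar c,u)<0$ for some $c$ and $u$, then \eqref{e:Levi} becomes negative when $c$ is replaced by a large multiple. So the function used in (b) is plurisubharmonic only if the bisectional curvature is non-negative, as noted in \cite[Remark 3.5]{GW20}. By \cite{Mok88}, a flag variety that is not Hermitian symmetric, such as $SL_3(\C)/B$, has no such K\"ahler metric. This is why in (a) we measure lengths with the metric induced by $\mu$.
\end{rmk}

\end{document}
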